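\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\uq}{U_q(\widehat{sl(2)})}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ep}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\Gb}{\overline G}

\title{The Lepowsky--Primc Basis for the $\cZ_q$ Algebra\\
from a Free Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bougourzi and Vinet that ordered
monomials in the $\cZ_q$ operators form a basis of the vacuum space of the
simplest generalized Verma module of $\uq$, for any nonzero level $k$ and
generic $q$. If $q$ is set to $1$ while $\g=q^k$ is held fixed, the $\cZ_q$
algebra becomes an algebra of free oscillators, and linear independence
follows from this. No character formula or Poincar\'e--Birkhoff--Witt
theorem is used. The proof applies whenever neither $q$ nor $q^k$ is a root
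of unity.
\end{abstract}

\section{Introduction}

An infinite-dimensional symmetry helps to solve a lattice model to the
extent that its highest weight modules can be described concretely. For the
XXZ chain the symmetry is $\uq$ \cite{JM}. A standard way to describe the
modules of an affine algebra, due to Lepowsky and Wilson \cite{LW}, is to
split off the Fock space of a Heisenberg subalgebra. The remaining factor,
called the vacuum space, is then generated by the $\cZ$ operators. Lepowsky
and Primc \cite{LP1,LP2} obtained monomial bases in this way for
$\widehat{sl(2)}$ in the homogeneous gradation.

Quantum $\cZ$ operators were introduced by Bougourzi and Vinet \cite{BV} and
by Jing \cite{J1}, and were later extended to other quantum affine and
elliptic algebras \cite{J2,FKO}. At levels $1$ and $2$ they reproduce known
vertex constructions \cite{FJ,Ber}. The main theorem of \cite{BV} concerns
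arbitrary nonzero level: for generic $q$, the Lepowsky--Primc monomials
remain a basis of the vacuum space of the simplest generalized Verma module.
The proof in \cite{BV}, the only earlier one known to us, has two parts.
Products are first normal ordered by passing to auxiliary two-variable
operators, inverting a power series and solving a recursion. Independence is
then deduced from the classical characters, together with Lusztig's work
\cite{L88} on their invariance under deformation.

Our proof needs neither character. It treats $q$ and $\g=q^k$ as independent
parameters. At $q=1$, with $\g$ fixed, the suitably normalized $\cZ_q$
operators satisfy
\[
[\cZ^+_m,\cZ^-_n]=(\g^m-\g^{-m})\,\delta_{m+n,0},\qquad
[\cZ^\pm_m,\cZ^\pm_n]=0 .
\]
The ordered monomials are then the usual basis of a Fock space, and their
Gram matrix is diagonal. This proves independence over a universal ring of
parameters, and hence at every level. The rest of the argument also becomes
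shorter. The quantum generalized commutation relations can be read off from
Drinfeld's relations in a quotient module, and spanning requires only their
leading terms. The sole outside input is that Drinfeld's relations hold on
the nonzero modules $V(k\Lambda_0)$.

Several of the tools are old. The operators and their relations are those of
\cite{BV,J1}, and the tensor decomposition goes back to \cite{LW}.
Projection along the Heisenberg creation operators is used classically by
Georgiev \cite{Geo}. Reduction by leading words \cite{Berg} and determinants
of contravariant forms \cite{Sha} are standard. Bouwknegt and Pilch \cite{BP}
use such determinants, and a different limit of the parameters, for the
deformed Virasoro algebra, whose relation has a similar shape. The limit
above is a form of the familiar contraction of a current algebra to free
fields at infinite level. We have not seen it applied to the $\cZ_q$ basis
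theorem before.

Section 2 fixes the algebra and the module. In Section 3 we construct the
$\cZ_q$ operators and derive their relations. The basis theorem is stated and
proved in Section 4, and Section 5 contains concluding remarks.

\section{The $\uq$ quantum affine algebra}

We let the coefficients vary. A \emph{ring of parameters} is a commutative
$\mathbb Q$-algebra $A$ with chosen units $q$ and $\g^{1/2}$, such that
$\g^n-\g^{-n}$ is a unit for every $n>0$. The case of level $k\neq0$ is
$A=\mathbb C$, with $q=e^{t/2}$ and $\g^{1/2}=e^{kt/4}$. For $n\ne0$ put
\[
\kappa_n=\kappa_{-n}=\frac{q^{2n}-q^{-2n}}{n}.
\]
Let $U$ be the $A$-algebra generated by $K^{\pm1}$, $b_n$ ($n\neq0$) and the
modes of $x^\ep(z)=\sum_{n\in\mathbb Z}x^\ep_nz^{-n}$ ($\ep=\pm$), with
Drinfeld's relations \cite{Dri}:
\begin{gather}
Kb_nK^{-1}=b_n,\qquad Kx^\ep(z)K^{-1}=q^{2\ep}x^\ep(z),\label{K}\\
[b_n,b_m]=\kappa_n(\g^n-\g^{-n})\,\delta_{n+m,0},\label{bb}\\
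[b_n,x^\ep(z)]=\ep\,\g^{-\ep|n|/2}\kappa_n\,z^nx^\ep(z),\label{bx}\\
[x^+_m,x^-_n]=\g^{(m-n)/2}\Psi_{m+n}-\g^{(n-m)/2}\Phi_{m+n},\label{pm}\\
(z-q^{2\ep}w)\,x^\ep(z)x^\ep(w)=(q^{2\ep}z-w)\,x^\ep(w)x^\ep(z).\label{pp}
\end{gather}
Here
\[
\sum_n\Psi_nz^{-n}=K\exp\Big(\sum_{n>0}b_nz^{-n}\Big),\qquad
\sum_n\Phi_nz^{-n}=K^{-1}\exp\Big(-\sum_{n>0}b_{-n}z^{n}\Big).
\]
We have multiplied the usual Heisenberg generators and the usual $x^+_n$ by
$q-q^{-1}$, so that the relations make sense at $q=1$. In the notation of
\cite{BV}, $b_n=t\alpha_n$. The rescaling only multiplies the monomials
below by nonzero constants when $q\ne\pm1$. In place of the generator $q^d$
we use the grading $\deg x^\ep_n=\deg b_n=n$, $\deg K=0$.

The generalized Verma module $G$, written $G(M)$ in \cite{BV}, is the
quotient of $U$ by the left ideal generated by $K-1$, $x_0^\pm$ and all
homogeneous elements of positive degree. It is graded by the nonpositive
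integers and is generated by the image $v_0$ of $1$. Its vacuum space is
\[
W=\{v\in G:\ b_nv=0\ \text{ for all } n>0\}.
\]

We quote one fact. For each integer $k>0$, the Drinfeld--Jimbo algebra over
$\mathbb C(q^{1/2})$ has a nonzero highest weight module $V(k\Lambda_0)$
\cite[Chapter 3]{L93}. It lies in nonpositive degrees, $\g^{1/2}$ acts on it
by $q^{k/2}$, and its highest weight vector is fixed by $k_1$ and killed by
$e_0,e_1,f_1$. By \cite[Theorem 4.7]{Beck}, that algebra contains elements of
the stated degrees satisfying (\ref{K})--(\ref{pp}), with $K=k_1$,
$x_0^+=(q-q^{-1})e_1$ and $x^-_0=f_1$. So there is a map
$G\to V(k\Lambda_0)$ taking $v_0$ to the highest weight vector, and therefore
\begin{equation}\label{nonzero}
v_0\neq0\quad\text{when }A=\mathbb C(q^{1/2}),\quad \g^{1/2}=q^{k/2},\quad
k=1,2,\dots
\end{equation}

\section{The $\cZ_q$ algebra}

As in \cite{BV,J1}, define
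\begin{gather*}
S^\pm_\ep(z)=\exp\Big(\pm\ep\sum_{n>0}
\frac{\g^{-\ep n/2}}{\g^n-\g^{-n}}\,b_{\pm n}z^{\mp n}\Big),\\
\cZ^\ep(z)=S^-_\ep(z)\,x^\ep(z)\,S^+_\ep(z)=\sum_n\cZ^\ep_nz^{-n}.
\end{gather*}
Since $G$ has no positive degrees, $\cZ_n^\ep$ is a well-defined operator of
degree $n$ on $G$. We have $K\cZ^\ep_nK^{-1}=q^{2\ep}\cZ^\ep_n$. Also
$\cZ^\ep(z)v_0=S^-_\ep(z)x^\ep(z)v_0$ contains only positive powers of $z$,
so that
\begin{equation}\label{vac}
\cZ^\ep_nv_0=0\qquad(n\geq0).
\end{equation}
For $n>0$, relation (\ref{bb}) gives $[b_{\pm n},S^\pm_\ep(z)]=0$ and
\[
[b_{\pm n},S^\mp_\ep(z)]=-\ep\,\g^{-\ep n/2}\kappa_n\,z^{\pm n}S^\mp_\ep(z).
\]
This cancels the contribution of (\ref{bx}). Hence the $\cZ_q$ operators
commute with every $b_n$, and in particular they preserve $W$.

A \emph{letter} is a pair $a=(n,\ep)$, and we write $\cZ_a=\cZ^\ep_n$. For a
word $u=a_1\cdots a_s$, possibly empty, put $\cZ_u=\cZ_{a_1}\cdots\cZ_{a_s}$.
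Each vector $\cZ_uv_0$ lies in $W$, and $K$ multiplies it by a power of $q$.
Let $\Omega$ be the span of these vectors, and let
$B=A[b_{-1},b_{-2},\dots]$. The space $B\Omega$ is stable under $K^{\pm1}$,
the $b_n$ and the $\cZ_a$. It is therefore stable under the modes of
$x^\ep(z)=S^-_\ep(z)^{-1}\cZ^\ep(z)S^+_\ep(z)^{-1}$, and so $G=B\Omega$.

We shall work in the quotient
\[
\Gb=G/N,\qquad N=\sum_{n>0}b_{-n}G .
\]
The operators $K^{\pm1}$ and $\cZ_a$ act on $\Gb$, and the images of the
vectors $\cZ_uv_0$ span it.

Suppose for the moment that $A$ is a field and $q$ is not a root of unity.
Then $b_n$ ($n>0$) acts on $B\otimes W$ as a nonzero multiple of
$\partial/\partial b_{-n}$. Consider a relation $\sum_\mu b^\mu w_\mu=0$ in
$G$, with distinct monomials $b^\mu\in B$ and nonzero $w_\mu\in W$. Applying
the derivative that corresponds to a longest monomial $b^\mu$ gives
$w_\mu=0$, a contradiction. Thus $B\otimes W\to G$ is injective. It is onto
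because $G=B\Omega$, and so
\begin{equation}\label{split}
G\simeq B\otimes W,\qquad W\simeq\Gb .
\end{equation}
The second isomorphism is the projection, which commutes with the $\cZ_a$.

We return to an arbitrary $A$ and derive the quantum generalized commutation
relations. By (\ref{bx}),
\[
S^-_\eta(w)\,x^\ep(z)=f_{\ep\eta}(w/z)\,x^\ep(z)\,S^-_\eta(w),
\]
where
\[
f_{\ep\eta}(y)=\exp\Big(-\ep\eta\sum_{n>0}
\frac{\g^{-(\ep+\eta)n/2}\,\kappa_n}{\g^n-\g^{-n}}\,y^n\Big).
\]
These series are the expansions of the infinite products in \cite{BV}. The
operators $S^+_\ep(z)$ act as the identity on $W$. Hence, for $v\in W$,
\begin{align*}
f_{\ep\eta}(w/z)\,\cZ^\ep(z)\cZ^\eta(w)v
&=f_{\ep\eta}(w/z)\,S^-_\ep(z)x^\ep(z)S^-_\eta(w)x^\eta(w)v\\
&=S^-_\ep(z)S^-_\eta(w)\,x^\ep(z)x^\eta(w)v\\
&\equiv x^\ep(z)x^\eta(w)v\pmod N.
\end{align*}
Moreover $\Psi_nv=\delta_{n,0}Kv$ and
$\Phi_nv\equiv\delta_{n,0}K^{-1}v\pmod N$. Write
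\[
f_{+-}(y)=f_{-+}(y)=\sum_{j\ge0}f_jy^j,\qquad
(1-q^{2\ep}y)f_{\ep\ep}(y)=\sum_{j\geq0}g^\ep_jy^j,
\]
so that $f_0=g^\ep_0=1$. Since $W$ maps onto $\Gb$, relation (\ref{pm}) and
the coefficient of $z^{1-m}w^{-n}$ in (\ref{pp}) give the following
identities on $\Gb$:
\begin{gather}
\sum_{j\geq0}f_j\big(\cZ^+_{m-j}\cZ^-_{n+j}-\cZ^-_{n-j}\cZ^+_{m+j}\big)
=\big(\g^mK-\g^{-m}K^{-1}\big)\delta_{m+n,0},\label{R1}\\
\sum_{j\geq0}g^\ep_j\big(\cZ^\ep_{m-j}\cZ^\ep_{n+j}
+\cZ^\ep_{n+1-j}\cZ^\ep_{m-1+j}\big)=0.\label{R2}
\end{gather}
On any given vector these sums are finite.

\section{Explicit construction of the generalized Verma module}

Order the letters $(n,\ep)$ first by $n$ and then by $-<+$. Let $H$ be the
set of words $a_1\cdots a_s$, with $s\geq0$ and $a_i=(n_i,\ep_i)$, such that
\[
a_1\leq a_2\leq\dots\leq a_s\qquad\text{and all }n_i<0 .
\]

\medskip\noindent
\textbf{Theorem.} \emph{For every ring of parameters $A$, the images of the
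vectors $\cZ_uv_0$, $u\in H$, form an $A$-basis of $\Gb$. In particular, if
$A$ is a field and neither $q$ nor $\g=q^k$ is a root of unity, then
$G\simeq B\otimes W$ and the vectors $\cZ_uv_0$, $u\in H$, form a basis of
$W$.}
\medskip

The second assertion is the theorem of \cite{BV}. For a fixed complex
$k\neq0$ its hypothesis excludes only countably many values of $t$. It
follows from the first assertion by (\ref{split}). We prove the first in
three steps, with all vectors taken in $\Gb$.

\medskip\noindent
\textbf{A. Spanning.} If $a>a'$, then $\cZ_a\cZ_{a'}$ is a combination of
$K^{\pm1}$ and of products $\cZ_c\cZ_{c'}$ of the same degree with $c<a$.
For opposite signs, solve (\ref{R1}) for whichever of its two $j=0$ terms
begins with the larger letter. For $a=(m,\ep)$ and $a'=(n,\ep)$ with $m>n$,
solve (\ref{R2}) for $\cZ^\ep_m\cZ^\ep_n$. Its coefficient is $1$ if $m>n+1$
and $2$ if $m=n+1$, and every other term begins with an index less than $m$.

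Suppose that some $\cZ_uv_0$ lies outside the span of the vectors indexed by
$H$. Choose such a word with the least possible length $s$, and let $d$ be
its degree. Among such words of length $s$ and degree $d$ there is a
lexicographically least one. Indeed, $\cZ_uv_0\neq0$ forces
$n_{i+1}+\dots+n_s\leq0$, that is,
\[
n_i\geq d-(n_1+\dots+n_{i-1}),
\]
so we can minimize $a_1$, then $a_2$, and so on. Let $u$ be this least word.

If $a_i>a_{i+1}$ for some $i$, the first paragraph expresses $\cZ_uv_0$ as a
finite combination of vectors given by a shorter word and by
lexicographically smaller words of length $s$ and degree $d$. All of these
lie in the span, which is a contradiction. Hence $a_1\leq\dots\leq a_s$. By
(\ref{vac}) the last index is negative, so $u\in H$, again a contradiction.
This proves spanning. In particular, the degree zero part of $\Gb$ is $Av_0$.

\medskip\noindent
\textbf{B. The case $q=1$.} Suppose that $q=1$ in $A$. Then every $\kappa_n$
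vanishes, so $f_{\ep\eta}=1$ and $\sum_jg^\ep_jy^j=1-y$. Also $K$ acts on
$\Gb$ as the identity. Relations (\ref{R1}) and (\ref{R2}) become
\[
[\cZ^+_m,\cZ^-_n]=(\g^m-\g^{-m})\,\delta_{m+n,0},\qquad
[\cZ^\ep_m,\cZ^\ep_n]=[\cZ^\ep_{m-1},\cZ^\ep_{n+1}].
\]
The last commutator thus depends only on $m+n$. Being antisymmetric in $m$
and $n$, it is zero.

Consequently the $\cZ_a$ of negative degree commute with one another. For
$a=(-n,\ep)$ with $n>0$, put $a^*=(n,-\ep)$. By (\ref{vac}), $\cZ_{a^*}$ acts
on polynomials in these commuting operators, applied to $v_0$, as
$(\g^n-\g^{-n})\,\partial/\partial\cZ_a$. For $u=a_1\cdots a_s\in H$ put
$u^*=a_s^*\cdots a_1^*$, and let $m_a$ be the number of times $a$ occurs in
$u$. For $u,u'\in H$ of the same degree we obtain
\begin{equation}\label{diag}
\cZ_{u^*}\cZ_{u'}v_0=\delta_{u,u'}\,
\prod_a m_a!\ \prod_{i=1}^s\big(\g^{|n_i|}-\g^{-|n_i|}\big)\,v_0 .
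\end{equation}

\medskip\noindent
\textbf{C. Linear independence.} Let $q$ and $\g^{1/2}$ now be independent
indeterminates, and consider the integral domain
\[
R=\mathbb Q\big[q^{\pm1},\,\g^{\pm1/2},\,(\g^n-\g^{-n})^{-1}\ (n>0)\big].
\]
Every ring of parameters $A$ is an $R$-algebra. The module $\Gb$ is defined
by the same generators and relations over $R$ and over $A$, and the $\cZ_a$
by the same formulas. Hence
\[
\Gb_A=A\otimes_R\Gb_R ,
\]
compatibly with the $\cZ_a$. A basis remains a basis under change of
coefficients, so it suffices to prove independence over $R$.

Suppose first that $rv_0=0$ in $\Gb_R$, with $r\in R$. The submodule $N$ lies
in negative degrees, so (\ref{nonzero}) holds in $\Gb$ as well. Thus $r$
vanishes at $\g^{1/2}=q^{k/2}$ for all $k>0$, and therefore $r=0$. By step A,
the degree zero part of $\Gb_R$ is then free of rank one on $v_0$.

Fix a degree, and let $u,u'$ range over the finitely many words of $H$ of
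that degree. There are unique elements $P_{uu'}\in R$ with
\[
\cZ_{u^*}\cZ_{u'}v_0=P_{uu'}\,v_0 .
\]
Apply step B to $A=R/(q-1)$, over which $v_0$ is still a free generator in
degree zero. By (\ref{diag}), the matrix $P$ is diagonal modulo $q-1$, with
invertible diagonal entries. Hence $\det P\neq0$ in $R$.

Finally, suppose that $\sum_{u'}r_{u'}\cZ_{u'}v_0=0$ with $r_{u'}\in R$.
Applying each $\cZ_{u^*}$ gives $\sum_{u'}P_{uu'}r_{u'}=0$. Since $R$ is a
domain and $\det P\ne0$, all $r_{u'}$ vanish. This proves the theorem.
\hfill$\square$

\section{Conclusions}

The Lepowsky--Primc monomials deform the occupation number basis of a system
of free oscillators, and this accounts for their independence. The
determinant of $P$ may vanish at particular levels. For example, the diagonal
entry belonging to $(\cZ^+_{-1})^2v_0$ is
\[
(q+q^{-1})(\g-\g^{-1})(\g q^{-1}-\g^{-1}q),
\]
which is zero at $k=1$. This does not affect the proof, because the
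determinant is used only over $R$ and it is the basis that is specialized.
Positive integral levels and the critical level therefore need no separate
treatment.

The characters, which were an input in \cite{BV}, now follow by counting
the basis. Under the hypotheses of (\ref{split}),
\[
\sum_{n\geq0}\dim W_{-n}\,p^n=\prod_{n>0}(1-p^n)^{-2},\qquad
\sum_{n\geq0}\dim G_{-n}\,p^n=\prod_{n>0}(1-p^n)^{-3}.
\]
The first assertion of the theorem also holds when $q$ is a root of unity and
$\g$ is not. In that case the quotient $\Gb$ takes the place of the vacuum
space.

\end{document}
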